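\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Composite tunnel number one handlebody-knots]
{Composite tunnel number one genus two handlebody-knots:
a short proof and a missing case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of composite tunnel number one
genus two handlebody-knots. Besides the four types listed by Eudave-Mu\~noz
and Ozawa it produces a fifth, and we show that the classification is false
without it.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Schubert (\cite{S}), a knot factors uniquely into prime knots.
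Norwood (\cite{N}) and Scharlemann (\cite{Sch}) proved that a knot of tunnel
number one has only one factor. Links behave differently: Morimoto found that
the composite links of tunnel number one are exactly the sums of the Hopf link
with a 2-bridge knot (\cite{M}).

Eudave-Mu\~noz and Ozawa took up the same question for genus two handlebodies
in $S^3$, and arrived at a list of four types (\cite{EO}). They study the arcs
in which a decomposing sphere meets a meridian disk of the complementary
handlebody. This takes nine cases for an outermost arc, six of them from
\cite{Eu}, followed by outermost forks and Scharlemann cycles. Taylor and
Tomova later bounded the tunnel number of composite genus two graphs by thin
position (\cite{TT}). They suggest that their method could recover the list,
but do not carry this out, and we know of no other proof.

Here we make the Heegaard surface meet the decomposing annulus in essential
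curves. This technique goes back to Kobayashi (\cite{K}), and we use it in the
form given by Schultens (\cite{Sc}) and Scharlemann--Schultens (\cite{SS}).
The point is that every piece of the annulus in the compression body, apart
from the two ends, must enclose a foot of the tunnel. A tunnel has two feet,
and only three configurations survive. No graph of intersection is needed, and
the given sphere is never replaced by another.

Two of the configurations give the four known types. The third gives a new
one, and \emph{the main theorem of \cite{EO} is false as stated}. We therefore
prove that theorem with a fifth type added (Theorem \ref{main}), and show that
the addition is necessary (Theorem \ref{counter}). All references to \cite{EO}
are to its arXiv version.

\section{Results}

We write $N(\cdot)$ for a regular neighborhood. A \emph{handlebody-knot} is a
handlebody $V\subset S^3$, and its exterior $E(V)$ is the closure of $S^3-V$.
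It is \emph{irreducible} if $\partial V$ is incompressible in $E(V)$. Its
\emph{tunnel number} is the least number of properly embedded arcs that must
be drilled out of $E(V)$ to leave a handlebody. The tunnel number of a graph
is that of its regular neighborhood.

\begin{definition}[\cite{IKO}]
A sphere $S\subset S^3$ is a \emph{2-decomposing sphere} for $V$ if $S\cap V$
is a pair of essential disks and the annulus $S\cap E(V)$ is incompressible
and not boundary-parallel in $E(V)$.
\end{definition}

Let $V$ have genus two. The disks of $S\cap V$ together separate $V$, so they
are parallel. Let $B$ be the ball bounded by $S$ that contains the product
region between them. This region is a neighborhood of a knotted arc in $B$,
whose knot type we call $K$. The closure $V_0$ of $V-B$ consists of one or two
solid tori, and $V\cup B$ is a handlebody, obtained from $V_0$ by attaching
$B$ as a 1-handle. Consider a spine $\Gamma_0$ of $V\cup B$ made of the cores
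of $V_0$ and an edge $e$ along this handle. It is a theta-curve if $V_0$ is
connected, and a handcuff graph with cut edge $e$ otherwise. Tying $K$ into
$e$ gives a spine $\Gamma=\Gamma_0\#_SK$ of $V$.

A \emph{tangle} is a ball with a properly embedded graph. It is \emph{free} if
the exterior of the graph in the ball is a handlebody. It is \emph{essential}
if the punctured boundary sphere is incompressible and not boundary-parallel
in that exterior. Arcs are \emph{trivial} if they are simultaneously parallel
into the boundary, and a tangle of two trivial arcs is \emph{rational}. A
nontrivial knot is \emph{2-bridge} if it is a union of two rational tangles,
and is a \emph{$(1,1)$-knot} if a Heegaard torus cuts it into two trivial
arcs.

As in \cite{EO}, a \emph{Hopf tangle with one edge} (or \emph{two edges})
consists of an unknotted arc $\alpha$ and a cycle with one edge (or two edges)
attached. The cycle and its edges lie in a properly embedded disk, and the
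subdisk bounded by the cycle meets $\alpha$ once. We need one more tangle. In
the cylinder $\{z\in\mathbb C:|z|\le2\}\times[0,3]$ take the axis $\alpha$,
the unit circles $c_1,c_2$ at heights $1,2$, and a radial edge from each $c_i$
out to the boundary. We call this the \emph{double Hopf tangle}.

\begin{theorem}\label{main}
Let $S$ be any 2-decomposing sphere for an irreducible genus two
handlebody-knot $V$ of tunnel number one. Then $V$ has a spine
$\Gamma=\Gamma_0\#_SK$, summed along $e$ as above, of one of these types.
\begin{enumerate}
\item $\Gamma_0$ is a theta-curve of tunnel number zero, and $K$ is a
$(1,1)$-knot.
\item $\Gamma_0$ is a handcuff graph of tunnel number zero, and $K$ is a
$(1,1)$-knot.
\item $\Gamma_0$ is a theta-curve and $K$ is 2-bridge. A sphere $P$, meeting
$\Gamma_0$ in four points of $e$, splits $\Gamma_0$ into a Hopf tangle with
two edges and an essential free 2-string tangle.
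\item $\Gamma_0$ is a handcuff graph and $K$ is 2-bridge. A sphere $P$,
meeting $\Gamma_0$ in three points of $e$, splits $\Gamma_0$ into a Hopf
tangle with one edge and an essential free tangle.
\item $\Gamma_0$ is a handcuff graph and $K$ is 2-bridge. A sphere $P$,
meeting $\Gamma_0$ in four points of $e$, splits $\Gamma_0$ into the double
Hopf tangle and a rational tangle.
\end{enumerate}
\end{theorem}

The main theorem of \cite{EO} is this statement without (5). In type (5) the
core of $V_0$ is the trivial link of two components. So in every other
situation, and in particular for theta-curves, we recover the conclusion of
\cite{EO} unchanged.

Now close up the double Hopf tangle by two arcs $t_1,t_2$ outside the
cylinder, where $t_i$ joins the edge at $c_i$ to the end of $\alpha$ nearer to
$c_i$. Let $u$ be the circle at height $3/2$ on the boundary of the cylinder.
It separates $\partial t_1$ from $\partial t_2$. Choose $t_1\cup t_2$ to be a
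clasp, that is, a two-crossing rational tangle which becomes the Hopf link
when each $t_i$ is closed in its own hemisphere. Call the resulting handcuff
graph $\phi$.

\begin{theorem}\label{counter}
Tie any 2-bridge knot $K$ into the cut edge of $\phi$, and let $V$ be a
regular neighborhood of the result. Then $V$ is irreducible, has tunnel number
one, and has a 2-decomposing sphere. No choice of 2-decomposing sphere and
spine is of type (1), (2), (3) or (4).
\end{theorem}

\begin{remark}
Type (5) is lost in the handcuff case of \cite[Claim 3.10]{EO}. A
boundary-compressing disk for the annulus $C_3'$ is there said to isotope the
tunnel onto $C_3'$. That disk is the disk $E$ below, and it may run over the
tunnel several times.
\end{remark}

\section{Main proofs}

Let $V$ and $S$ be as in Theorem \ref{main}. Put $M=E(V)$, $F=\partial V$ and
$A=S\cap M$. The annulus $A$ cuts $M$ into $X=M\cap B$, the exterior of $K$,
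and $Y$, the exterior of $\Gamma_0$. Let $m$ be the core of the annulus
$F\cap X$. It is homotopic to the core of $A$ and is nontrivial in $\pi_1M$.
This section is devoted to the following normal form.

\begin{proposition}\label{normal}
There is a Heegaard splitting $M=C\cup_\Sigma W$, where $W$ is a handlebody
and $C$ is a collar $F\times[0,1]$ of $F=F\times\{0\}$ with one 1-handle $h$
attached, such that the following hold for some $n\in\{1,2,3\}$.
\begin{enumerate}
\item[(i)] $C\cap X=h\cup U_0\cup\dots\cup U_{n-1}$, where
$U_0=(F\cap X)\times[0,1]$ and $U_j=N(w_j)\times[\frac12,1]$ for $j\ge1$. The
curves $w_j\subset F\cap Y$ are longitudes of distinct components of $V_0$.
\item[(ii)] The feet of $h$ both lie on $U_0$ if $n=1$. They lie on $U_0$ and
$U_1$ if $n=2$, and on $U_1$ and $U_2$ if $n=3$.
\item[(iii)] $A\cap W$ consists of incompressible annuli $A_1,\dots,A_n$,
numbered along $A$. One of them, namely $A_2$ if $n=3$, has a
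boundary-compressing disk $E\subset W\cap X$ which misses the others.
\end{enumerate}
\end{proposition}

We use three standard facts.
\begin{enumerate}
\item[(F1)] A compact orientable irreducible 3-manifold with nonempty boundary
and free fundamental group is a handlebody (\cite[Chapter 5]{He}). In
particular, incompressible annuli cut a handlebody into handlebodies.
\item[(F2)] A nonempty family of disjoint incompressible annuli in a
handlebody has a boundary-compressing disk whose interior misses the family
(take an outermost arc in a complete system of meridian disks). In any
3-manifold, boundary-compressing an incompressible annulus gives an essential
disk, unless its two boundary curves cobound an annulus in the boundary.
\item[(F3)] Disjoint incompressible annuli joining the two ends of
$F\times[0,1]$ can be made vertical. An incompressible annulus with its whole
boundary in one end is parallel into that end (\cite[Section 3]{W}).
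\end{enumerate}

Let $\gamma$ be an unknotting tunnel, let $C=N(F\cup\gamma)$, and let $W$ be
the complementary handlebody, with $\Sigma=\partial W$. Cutting $C$ along any
non-separating disk gives $F\times[0,1]$.

\begin{claim}\label{strong}
Every essential disk of $W$ meets every essential disk of $C$.
\end{claim}

\begin{proof}
Let $\Delta$ be a non-separating disk of $C$, so that $M$ is $W$ with a
2-handle attached along $\partial\Delta$. If an essential disk of $W$ misses
$\Delta$, then so does a non-separating one. This is a non-separating disk in
$M$, contrary to the irreducibility of $V$.

A separating essential disk of $C$ cuts off a solid torus, which meets
$\Sigma$ in a once-punctured torus $T$. Let $\Delta$ be its meridian disk. An
essential disk $D$ of $W$ that misses $\partial T$ cannot be isotoped off
$\Delta$, so $\partial D$ is a non-separating curve in $T$. Then $\partial T$
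bounds a band sum of two copies of $D$, which misses $\Delta$. This is again
impossible.
\end{proof}

The next claim is a case of \cite[Lemma 6]{Sc}. We recall its proof.

\begin{claim}\label{sweep}
After an isotopy, $\Sigma$ meets $A$ only in curves essential in both.
\end{claim}

\begin{proof}
Sweep out $M$ by copies $\Sigma_t$ of $\Sigma$, $0<t<1$, from $F\cup\gamma$ to
a spine of $W$, in general position with respect to $A$. Call a regular value
$t$ \emph{low} (\emph{high}) if a curve of $A\cap\Sigma_t$ bounds an essential
disk on the side of $C$ (of $W$). If every regular value is low or high, then
those near $0$ are low and those near $1$ are high. So a low and a high value
are separated by at most one critical value. The curves at these two levels
can be isotoped apart on $\Sigma$, contradicting Claim \ref{strong}.

Hence some regular $t$ is neither low nor high. By an innermost disk argument,
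the curves of $A\cap\Sigma_t$ that are trivial in $A$ are trivial in
$\Sigma_t$. The converse holds because $A$ is incompressible. These curves can
be removed by an isotopy, since $M$ is irreducible.
\end{proof}

Among such positions choose one with the least number $2n$ of curves. If
$n=0$, then $A$ lies in $C$, can be isotoped off the 1-handle, and is
boundary-parallel by (F3). So $n\ge1$. Now $A\cap W$ consists of annuli
$A_1,\dots,A_n$. The surface $A\cap C$ consists of two annuli running from $F$
to $\Sigma$, and $n-1$ annuli with boundary in $\Sigma$, which we call
\emph{caps}. All of these annuli are incompressible.

\begin{claim}\label{minimal}
\textup{(a)} The boundary of a cap, or of an $A_i$, does not bound an annulus
in $\Sigma$.

\textup{(b)} Suppose that a component $G$ of $\Sigma\cap X$ or $\Sigma\cap Y$
is an annulus. Let $Z$ be the region disjoint from $V$ that is bounded by $G$
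and a subannulus of $A$. Then the interior of $Z$ contains a component of
$\Sigma-A$ which is not an annulus.
\end{claim}

\begin{proof}
If (a) fails, the two annuli form a torus. It bounds a region in $W$ or in
$C$, since a torus in $C$ cannot separate $F$ from $\Sigma$. So if either part
fails, we may pass to an innermost annulus and find a region $Z$, bounded by
an annulus in $\Sigma$ and an annulus in $A$, whose interior misses
$V\cup\Sigma\cup A$.

The group $\pi_1Z$ injects into $\pi_1W$ or $\pi_1C$, and neither contains
$\mathbb Z^2$. Thus $\partial Z$ compresses in $Z$, and $Z$ is a solid torus.
The core of the annulus in $A$ bounds a disk on the side of $S$ away from $Z$,
so it is a longitude of $Z$. The two annuli are therefore parallel, and
pushing $\Sigma$ across $Z$ lowers $n$.
\end{proof}

\begin{claim}\label{cocore}
Some non-separating disk $\Delta$ of $C$ is disjoint from $A$.
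\end{claim}

\begin{proof}
Take an essential disk $D$ of $C$ that meets $A$ in as few components as
possible. By the usual surgeries, these are spanning arcs of caps. An
outermost arc in $D$ would give a boundary compression of a cap, and hence, by
(F2) and Claim \ref{minimal}(a), an essential disk disjoint from $A$. So
$D\cap A=\emptyset$.

If $D$ separates $C$, it cuts off a solid torus. A cap in this solid torus
would divide its boundary into two annuli, one of them missing $D$, contrary
to Claim \ref{minimal}(a). So we may take $\Delta$ to be its meridian disk.
\end{proof}

Regard $C$ as $F\times[0,1]$ together with the 1-handle $h=N(\Delta)$. By
(F3), the two end annuli of $A$ cut off $U_0=(F\cap X)\times[0,1]$, and the
caps are parallel into $F\times\{1\}$ through solid tori $U_1,\dots,U_{n-1}$.
At this stage the $U_j$ could be nested.

\begin{claim}\label{feet}
No component of $\Sigma\cap Y$ is an annulus. The $U_j$ are disjoint, and
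$C\cap X=h\cup U_0\cup\dots\cup U_{n-1}$. Each $U_j$ with $j\ge1$ carries a
foot of $h$, so $n\le3$.
\end{claim}

\begin{proof}
Call a component of $(F\times\{1\})-A$ \emph{inner} if it lies in some $U_j$,
and \emph{outer} otherwise. Inner components are annuli. An outer component is
joined to $F\cap Y$ by a path in $F\times[0,1]$ that misses $A$, so it lies in
$Y$.

If $h\subset Y$, then $\Sigma\cap X$ consists of inner components,
contradicting Claim \ref{minimal}(b). So $h\subset X$, and the components of
$\Sigma\cap Y$ are components of $(F\times\{1\})-A$. Those which are not
annuli are outer. They are joined to $V$ by paths that cross neither $\Sigma$
nor $A$, so they cannot lie in the interior of a region $Z$ as in Claim
\ref{minimal}(b). Hence $\Sigma\cap Y$ has no annulus component.

It follows that all inner components lie in $X$. One side of each cap is in
$Y$, so no cap lies inside another $U_j$. Finally, a $U_j$ with $j\ge1$ and no
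foot would contradict Claim \ref{minimal}(a).
\end{proof}

We may now write $U_j=N(w_j)\times[\frac12,1]$ for $j\ge1$, with disjoint
curves $w_j\subset F\cap Y$. The annulus $R_j=w_j\times[0,\frac12]$ runs in
$Y$ from $w_j$ to a core of $A$; such annuli also appear in
\cite[Claim 3.4]{EO}. Adding a cocore of the 1-handle $B$ to $R_j$ gives a
disk $D_j$ outside $V_0$, bounded by $w_j$. Let $F_0$ be $F\cap Y$ with the
annuli $N(w_j)$ removed, so that $\Sigma\cap Y=F_0\times\{1\}$.

\begin{claim}\label{longitude}
The $w_j$ are longitudes of distinct components of $V_0$.
\end{claim}

\begin{proof}
No component of $F_0$ is a disk or an annulus. If $V_0$ is disconnected, then
$F\cap Y$ is a pair of once-punctured tori. So each contains at most one
$w_j$, and that curve is non-separating.

If $V_0$ is connected, then $F\cap Y$ is a twice-punctured torus, and $m\ne0$
in $H_1(M;\mathbb Z/2)$. Every boundary curve of $F_0$ is homologous to $m$ in
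$M$. So each component of $F_0$ has an even number of boundary curves, and
Euler characteristic at most $-2$. As $\chi(F_0)=-2$, the surface $F_0$ is
connected. Again there is at most one $w_j$, and it is non-separating.

In both cases $w_j$ is essential in $\partial V_0$ and bounds the disk $D_j$
outside $V_0$. So it is a longitude.
\end{proof}

\begin{claim}\label{disk}
Parts (ii) and (iii) of Proposition \ref{normal} hold.
\end{claim}

\begin{proof}
By (F2), some $A_i$ has a boundary-compressing disk $E\subset W$ whose
interior misses $A$. If $E\subset Y$, then compressing along $E$ gives a disk
of $W$ that lies in $Y$. It is essential by Claim \ref{minimal}(a) and misses
$\Delta$, contradicting Claim \ref{strong}. So $E\subset X$.

If $U_0$ carries a foot, then $n\le2$ and (ii) holds by Claim \ref{feet}.
Otherwise $n\ge2$, and $G=(F\cap X)\times\{1\}$ is a component of
$\Sigma\cap X$. Each of $A_1$ and $A_n$ has exactly one boundary curve on $G$.
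But the arc $E\cap\Sigma$ joins the two boundary curves of $A_i$ within
$\Sigma\cap X$. Hence $1<i<n$, which forces $n=3$ and $i=2$.
\end{proof}

This proves Proposition \ref{normal}.

\section{Conclusion}

We now read Theorem \ref{main} off Proposition \ref{normal}, with the help of
a familiar criterion.

\begin{claim}\label{rational}
Suppose that the exterior of a free 2-string tangle contains a properly
embedded disk which meets the annuli around the strings in a single spanning
arc. Then the tangle is rational.
\end{claim}

\begin{proof}
The disk makes one string parallel into the boundary, in the complement of the
other. Cutting along it gives the exterior of the other string alone. This is
a handlebody with torus boundary, so that string is unknotted. Its parallelism
can be chosen to miss the first one.
\end{proof}

We first identify $K$. Fill $X$ with a solid torus $N(K)$ to get $S^3$. The
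torus $\partial X$ is a cyclic chain of meridional annuli, in which the $A_i$
alternate with the annuli $U_j\cap\partial X$. The union of $U_j$ and the
adjacent segment of $N(K)$ is a ball meeting $K$ in a trivial arc. Let $O$ be
the union of $h$ and the one or two of these balls that carry its feet. Then
$K\cap O$ is trivial in $O$. The rest of $K$ has exterior $W\cap X$ in the
closure $O'$ of $S^3-O$, and this exterior is a handlebody by (F1). (When
$n=3$, the ball containing $U_0$ is part of the neighborhood of one string,
and the annuli around the two strings are $A_1\cup G\cup A_3$ and $A_2$.)

If $n=1$, then $O$ is a solid torus, and $E$ shows that the arc $K\cap O'$ is
trivial. Moreover $O'$ is homeomorphic to $W\cap X$ cut along $E$, so it is a
solid torus too. Thus $K$ is a $(1,1)$-knot. If $n=2$ or $3$, then $O$ and
$O'$ are balls, and Claim \ref{rational} applied to $E$ shows that $K$ is
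2-bridge.

We turn to $\Gamma_0$. Let $Y^*$ be $Y$ cut along the annuli $R_j$. Then
\[
Y^*=(W\cap Y)\cup(F_0\times[0,1])\cong W\cap Y,
\]
so each component of $Y^*$ is a handlebody.

Let $V_j$ be the component of $V_0$ on which $w_j$ lies. Then
$B_j=V_j\cup N(D_j)$ is a ball. Write $V_j=S^1\times D^2$ so that
$w_j=S^1\times\{1\}$ and the attaching disks of $B$ on $V_j$ are centered on
$S^1\times\{-1\}$. Take $\Gamma_0\cap V_j$ to be the core together with radial
arcs to these centers. This graph lies in the disk
$(S^1\times[-1,1])\cup D_j$, and the rest of $\Gamma_0\cap B_j$ is the cocore
of the 2-handle $N(D_j)$. So $\Gamma_0$ meets $B_j$ in a Hopf tangle. It has
two edges if $V_0$ is connected, and one otherwise.

\medskip
\noindent\emph{Case $n=1$.}
Here $Y=Y^*$ is a handlebody, so $\Gamma_0$ has tunnel number zero. We have
type (1) or (2).

\medskip
\noindent\emph{Case $n=2$.}
Put $P=\partial B_1$. The tangle outside $B_1$ has exterior $Y^*$, so it is
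free. The surface $P\cap Y^*$ is a component of $F_0$ extended by two collars,
so it is incompressible because $F$ is. It is not boundary-parallel, because
it is connected and its boundary meets the neighborhoods of both components of
the tangle. We have type (3) or (4).

\medskip
\noindent\emph{Case $n=3$.}
Now $V_0=V_1\cup V_2$, so $\Gamma_0$ is a handcuff graph. Join $B_1$ to $B_2$
by the segment of the 1-handle $B$ between $D_1$ and $D_2$. This places two
Hopf tangles end to end, and gives a ball meeting $\Gamma_0$ in the double
Hopf tangle. Let $P$ be its boundary. The 2-string tangle outside $P$ has
exterior $Y^*\cong W\cap Y$, and the annuli around its strings correspond to
$A_1$ and $A_3$. It remains to see that this tangle is rational.

A regular neighborhood $L$ of $A_2\cup E$ in $W\cap X$ is a solid torus on
which $A_2$ is longitudinal, and its frontier is a disk. Cut $W$ along this
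disk. In the resulting handlebody, $A_1\cup A_3$ separates $(W\cap Y)\cup L$
from the rest of $W\cap X$, and it has a boundary-compressing disk by (F2).
This disk is not on the side of $X$, since each of $A_1$ and $A_3$ has exactly
one boundary curve on $G$. So it lies in $(W\cap Y)\cup L$, which is
homeomorphic to $W\cap Y$ by a map fixing $A_1\cup A_3$. Claim \ref{rational}
applies, and we have type (5).

\medskip
This proves Theorem \ref{main}. \qed

\section{Counterexamples}

In this section we prove Theorem \ref{counter}. Let $S$ be the sphere of the
connected sum $\phi\#K$, and define $M,F,A,X,Y,m$ as before. Let $V_i$ be the
component of $V_0$ with core $c_i$. The horizontal disk bounded by $c_i$ meets
$Y$ in an annulus $R_i$, running from a longitude $w_i$ of $V_i$ to a core of
$A$. Moving $N(R_1\cup R_2)$ from $Y$ to $X$, we obtain
\[
M=X^*\cup Q,\qquad X^*\cap Q=A_1\cup A_2\cup A_3 .
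\]
Here $X^*$ is a copy of the exterior of $K$, and $Q$ is a copy of the exterior
of the clasp. The $A_i$ are meridional annuli on $\partial X^*$. The three
annuli between them are neighborhoods in $F$ of $m,w_1,w_2$, and
\[
\partial A_1\simeq m\cup w_1,\qquad \partial A_2\simeq w_1\cup w_2,\qquad
\partial A_3\simeq w_2\cup m .
\]
The group $\pi_1Q$ is free on meridians $a,b$ of $t_1,t_2$. The cores of
$A_1,A_2,A_3$ represent $a,u,b$, where $u$ is a commutator of $a$ and $b$.
These elements are nontrivial, so $\pi_1X^*$ and $\pi_1Q$ inject into
$\pi_1M$. In particular $m,w_1,w_2$ are nontrivial in $\pi_1M$. These three
curves cut $F$ into two pairs of pants.

\begin{claim}
$V$ is irreducible, $S$ is a 2-decomposing sphere, and $V$ has tunnel number
one.
\end{claim}

\begin{proof}
Suppose that $F$ has a compressing disk, and choose one meeting the $A_i$
minimally. If it meets them, an outermost arc gives a boundary compression of
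some $A_i$. The two curves of $\partial A_i$ are not parallel in $F$, so (F2)
gives a compressing disk that misses all the $A_i$. But the boundary of such a
disk is parallel to $m$, $w_1$ or $w_2$, which is impossible. So $V$ is
irreducible, and $M$ is not a handlebody. The annulus $A$ is incompressible.
It is not boundary-parallel, as neither $X$ nor $Y$ is a solid torus.

Put $K$ in 2-bridge position, and let $\gamma\subset X^*$ be its upper tunnel,
with one end on $w_1$ and the other on $w_2$. Drilling $\gamma$ out of $X^*$
leaves the exterior of the lower rational tangle, whose group is free on
meridians $x,y$ of the two strings. The annulus $A_2$ surrounds one string,
and $A_1$ and $A_3$ both surround the other. With suitable orientations, van
Kampen's theorem gives
\[
\pi_1(M-N(\gamma))=
\langle\,x,y,a,b,r,s\mid y=u(a,b),\ a=rxr^{-1},\ b=sxs^{-1}\,\rangle .
\]
This group is free on $x,r,s$. A submanifold of $S^3$ with connected boundary
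is irreducible, so $\gamma$ is an unknotting tunnel by (F1).
\end{proof}

Let $S'$ be any 2-decomposing sphere for $V$, with corresponding $A',X',Y'$.
The rectangle argument in the next proof is taken from \cite[Section 2]{IKO}.

\begin{claim}\label{other}
The curves $\partial A'$ are parallel to $m$. After an isotopy, each $w_i$ is
joined to a core of $A'$ by an annulus in $Y'$.
\end{claim}

\begin{proof}
The annuli $A',A_1,A_3$ are incompressible and not boundary-parallel. As $M$
is irreducible and $F$ is incompressible, they are boundary-incompressible.
Isotope $A'$ so that $\partial A'$ meets $\partial(A_1\cup A_3)$ minimally,
and remove trivial circles of intersection. Any arc of intersection is then
spanning in both annuli. If there is one, then a rectangle of $A_1$ or $A_3$
lies in $X'$. Its boundary crosses $A'$ and $F\cap X'$ in spanning arcs, so it
compresses $\partial X'$. This is impossible in the exterior of a nontrivial
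knot.

So $\partial A'$ can be made disjoint from $m\cup w_1\cup w_2$, and is
parallel to one of these curves. Only $m$ bounds a disk in $V$. Now follow
$A_1$ from $w_1$, or $A_3$ from $w_2$, until it first meets $A'$. If it never
does, slide its other end, which is parallel to $m$, onto $A'$.
\end{proof}

We may thus assume that $S'\cap V=S\cap V$. The graph $\phi'$ split off by
$S'$ is a handcuff graph with cycles $c_1,c_2$ and exterior $Y'$. This
excludes types (1) and (3). The remaining types meet two obstructions.

\begin{claim}\label{nilpotent}
Let $J\subset M$ be a handlebody, and let $T\subset\partial J$ be a
once-punctured torus containing $w_i$ as a non-separating curve. Then $w_i$ is
not freely homotopic in $J$ to $\partial T$, with either orientation.
\end{claim}

\begin{proof}
Otherwise $w_i$ is conjugate in $\pi_1J$ to $[w_i,v]^{\pm1}$ for some $v$. By
induction it lies in every term of the lower central series. In a free group
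these terms have trivial intersection, by Magnus's theorem
(\cite[Chapter 5]{MKS}). But $w_i\ne1$.
\end{proof}

\begin{claim}\label{order}
There are no disjoint disks $D_1',D_2'$, bounded by $c_1,c_2$, whose interiors
each cross $\phi'$ just once and which its cut edge, traveling from $c_1$ to
$c_2$, meets in the order $D_2',D_1'$.
\end{claim}

\begin{proof}
Let $\Pi$ be the group of the trivial link $V_1\cup V_2$. Any pair of disjoint
spanning disks gives a dual free basis $s_1,s_2$ of $\Pi$. The image of
$\pi_1F\to\Pi$ is generated by $s_1$ and $gs_2g^{-1}$, where the word $g$
records the passages of the cut edge through the disks. A local knot in the
edge does not change $g$.

For $\phi$ and the horizontal disks we have $g=s_1^{\pm1}s_2^{\pm1}$, so the
map is onto. For $\phi'$ and $D_1',D_2'$ we would have
$g=s_2^{\pm1}s_1^{\pm1}$. Sending $s_1\mapsto(1\,2)$ and $s_2\mapsto(2\,3)$
then maps $\Pi$ onto the symmetric group on three letters, but sends both
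$s_1$ and $gs_2g^{-1}$ to $(1\,2)$. So the same map would not be onto.
\end{proof}

In type (2), $Y'$ is a handlebody. The core of $A'$ bounds a once-punctured
torus in $\partial Y'$ that contains $w_2$, so Claims \ref{other} and
\ref{nilpotent} contradict each other.

Suppose finally that $\phi'$ is of type (4). The two indices play symmetric
roles, so assume that the Hopf tangle contains $c_1$. Let $p_1,p_2,p_3$ be the
points of $P$ on the cut edge, in order from $c_1$. Inside the Hopf tangle,
$c_1$ bounds a disk $D_1'$ whose interior crosses $\phi'$ once, between $p_2$
and $p_3$. The other tangle consists of the arc from $p_1$ to $p_2$, and of
$c_2$ with the arc from $p_3$ attached. Its exterior $J\subset Y'$ is a
handlebody.

Take the annulus from $w_2$ given by Claim \ref{other}, and slide its other
end along $A'$ into the Hopf tangle. It then meets the pair of pants
$P\cap Y'$ in circles. Every essential curve in this pair of pants is parallel
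to a meridian of the cut edge, and so is nontrivial in $M$. We may therefore
remove all circles that are trivial in either surface. The first remaining
circle gives an annulus in $J$ from $w_2$ to the meridian at $p_1$, $p_2$ or
$p_3$.

The meridian at $p_3$ bounds a once-punctured torus in $\partial J$ containing
$w_2$, so it is excluded by Claim \ref{nilpotent}. In the other two cases the
annulus extends to a disk $D_2'$ bounded by $c_2$, which lies outside the Hopf
tangle and crosses $\phi'$ once, between $p_1$ and $p_2$. This is excluded by
Claim \ref{order}, and Theorem \ref{counter} is proved. \qed

\end{document}
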